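\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathcal I}
\newcommand{\s}{\mathfrak s}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\aff}{aff}

\begin{document}

\title{Connectedness of primitive ridges and the Voronoi conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every facet of every parallelohedron the primitive faces of codimension $2$ form a connected family, up to the central symmetry of the facet. The proof uses the Brunn--Minkowski inequality and the signature of the Hessian of the volume. As a consequence, any family of facets whose facet vectors satisfy no relation with three or four terms may be discarded when a canonical scaling is constructed. This gives new cases of the Voronoi conjecture in high dimensions. For instance, the conjecture holds for a $d$-dimensional parallelohedron if each of its $4$-belts contains one of $d-3$ fixed facets with linearly independent facet vectors. The general conjecture is not settled here.
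\end{abstract}

\maketitle

\section{The Voronoi conjecture}

\begin{defin}
A convex $d$-dimensional polytope is a \emph{parallelohedron} if some family of its translates covers $\R^d$ and the interiors of these translates are pairwise disjoint.
\end{defin}

We call faces of dimension $d-2$ \emph{ridges}. By results of H.~Minkowski \cite{Min}, B.~Venkov \cite{Ven} and P.~McMullen \cite{McM}, a polytope $P$ is a parallelohedron exactly when $P$ and its facets are centrally symmetric and the projection of $P$ along each ridge is a parallelogram or a hexagon. We put the center of $P$ at the origin. Then $P$ belongs to a unique face-to-face tiling $\mathcal T$ by translates, and the centers of the tiles form a lattice. Each facet $F$ of $P$ equals $P\cap(P+\mathbf t_F)$ for a unique lattice vector $\mathbf t_F$, the \emph{facet vector} of $F$.

The facets of $P$ parallel to a ridge $G$ form the \emph{belt} of $G$. A belt has six or four facets. In the first case $G$ is called \emph{primitive} and lies in three tiles of $\mathcal T$. In the second case it is \emph{non-primitive} and lies in four tiles.

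The Dirichlet--Voronoi cell of a lattice is a parallelohedron, and these cells and their affine images are the only known examples.

\begin{con}[G.~Voronoi \cite{Vor}]
Every parallelohedron is an affine image of the Dirichlet--Voronoi cell of a lattice.
\end{con}

Voronoi proved this when every vertex of $\mathcal T$ lies in $d+1$ tiles, and O.~Zhitomirskii \cite{Zhi} proved it when $P$ has no $4$-belts. A.~Ordine \cite{Ord} allowed $4$-belts, provided that no dual $3$-cell of $\mathcal T$ is a prism or a cube (see Section \ref{sec:dual}). R.~Erdahl \cite{Erd} settled the case of zonotopes, and A.~Magazinov \cite{Mag} the case of parallelohedra that are Minkowski sums of a Dirichlet--Voronoi cell and a segment. The conjecture was proved by B.~Delone \cite{Del} for $d\le4$ and by A.~Garber \cite{Gar} for $d=5$.

The work closest to ours is that of A.~Garber, A.~Gavrilyuk and A.~Magazinov \cite{GGM}. They define the \emph{$\delta$-surface} $P_\delta$ by removing all closed non-primitive ridges from $\partial P$, and prove the conjecture when $P_\delta$ is simply connected. They also give a more general sufficient condition on the homology of the quotient of $P_\delta$ by the central symmetry. That condition was checked by computer for all five-dimensional Dirichlet--Voronoi cells in \cite{DGM}.

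In this approach weights are passed from facet to facet across primitive ridges. A facet may receive weights through several of its ridges, and these are forced to agree when the ridges are adjacent. Our first result shows that, for every parallelohedron, such adjacencies and the central symmetry link all primitive ridges of a facet.

\begin{defin}
Two ridges contained in a facet $F$ are \emph{adjacent} if they share a face of dimension $d-3$. They are \emph{opposite} if the central symmetry of $F$ interchanges them.
\end{defin}

\begin{thm}\label{thm:conn}
Let $F$ be a facet of a parallelohedron of dimension $d\ge3$. Any two primitive ridges of $F$ can be joined by a sequence of primitive ridges of $F$ in which consecutive members are adjacent or opposite.
\end{thm}

The theorem allows us to ignore whole facets, together with all the non-primitive ridges in them, and to restore their weights afterwards.

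\begin{defin}\label{def:sparse}
A family $\I$ of facets of $P$ is \emph{sparse} if $\I=-\I$ and there is no relation $\mathbf t_{F_1}+\dots+\mathbf t_{F_m}=\mathbf 0$ with $m\in\{3,4\}$, $F_i\in\I$, and $F_i\ne\pm F_j$ for $i\ne j$.
\end{defin}

\begin{thm}\label{thm:count}
Let $P$ be a parallelohedron of dimension $d\ge4$ and let $\I$ be a sparse family of its facets. Let $\mathcal K$ consist of the facets in $\I$ and of the non-primitive ridges of $P$ that lie in no facet from $\I$. If every vertex of $P$ belongs to at most $d-3$ members of $\mathcal K$, then the Voronoi conjecture holds for $P$.
\end{thm}

\begin{cor}\label{cor:indep}
Let $P$ be a parallelohedron of dimension $d\ge4$, and let $F_1,\dots,F_k$, $k\le d-3$, be facets of $P$ with linearly independent facet vectors. If every $4$-belt contains one of these facets, then the Voronoi conjecture holds for $P$.
\end{cor}

The number of $4$-belts in Corollary \ref{cor:indep} is unrestricted. Prisms and cubes may occur as dual $3$-cells, and $P_\delta$ need not be simply connected (Section \ref{sec:ex}). For comparison, \cite{GGM} reports an unpublished result of Venkov for parallelohedra with at most one $4$-belt.

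Both statements follow from Theorem \ref{thm:hom}, in which the homological condition of \cite{GGM} is imposed only after a sparse family has been removed. These are partial results. We do not prove the Voronoi conjecture in general or in a new fixed dimension. In Section \ref{sec:ex} we show that Corollary \ref{cor:indep} without the independence assumption is equivalent to the full conjecture.

\section{Canonical scaling and belts}

Throughout, $d\ge3$. A \emph{pair} means a pair $\pm F$ of opposite facets of $P$. Every facet of $\mathcal T$ is a translate of a facet of $P$, so it determines a pair. In the same way every ridge of $\mathcal T$ determines a belt.

Let $\pm F_1,\pm F_2,\pm F_3$ be a $6$-belt and let $\mathbf n_i$ be a unit normal of $F_i$. The three normals are coplanar and pairwise non-collinear. Hence they satisfy a relation
$$\alpha_1\mathbf n_1+\alpha_2\mathbf n_2+\alpha_3\mathbf n_3=\mathbf 0$$
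with non-zero coefficients, which are unique up to a common factor.

\begin{defin}
A \emph{scaling} of this belt is a function of the form $\pm F_i\mapsto c|\alpha_i|$ with $c>0$. The \emph{gain} from $\pm F_i$ to $\pm F_j$ is $\g(F_i,F_j)=|\alpha_j/\alpha_i|$. A \emph{canonical scaling} of $P$ is a positive function on pairs whose restriction to every $6$-belt is a scaling of that belt.
\end{defin}

A scaling of a belt is determined by its value on any one of the three pairs. We use the following criterion, which goes back to Voronoi.

\begin{lem}[{see \cite[Lemmas 2.2 and 2.4]{GGM}}]\label{lem:crit}
The Voronoi conjecture holds for $P$ if and only if $P$ has a canonical scaling.
\end{lem}

\section{Dual 3-cells and local scalings}\label{sec:dual}

\begin{defin}
The \emph{dual cell} of a face $H$ of $\mathcal T$ is the convex hull of the centers of the tiles containing $H$. It is a \emph{dual $k$-cell} if $H$ has codimension $k$.
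\end{defin}

The dual cell of a facet $F$ is a translate of the segment $[\mathbf 0,\mathbf t_F]$. The dual cell of a primitive ridge is a triangle whose edge vectors are the facet vectors of its belt. The dual cell of a non-primitive ridge is a parallelogram.

\begin{thm}[Delone \cite{Del}, see also \cite{Mag2,Ord}]\label{thm:delone}
The dual cell of a $(d-3)$-face $H$ is a three-dimensional polytope whose faces are the dual cells of the faces containing $H$. It is a tetrahedron, a centrally symmetric octahedron, a pyramid over a parallelogram, a triangular prism, or a parallelepiped (a combinatorial cube).
\end{thm}

We call $H$ \emph{irreducible} in the first three cases. The belts around an irreducible face always form the same pattern; this observation also underlies the Venkov complex of \cite{DGM}.

\begin{lem}\label{lem:K4}
For an irreducible $(d-3)$-face $H$ there are affinely independent points $\mathbf p_1,\dots,\mathbf p_4$ with the following properties.
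\begin{enumerate}
\item The facets containing $H$ determine exactly six pairs $E_{ij}$, $1\le i<j\le4$, and the facet vectors of $E_{ij}$ are $\pm(\mathbf p_i-\mathbf p_j)$.
\item The primitive ridges containing $H$ determine exactly four belts, namely $\beta_{ijk}=\{E_{ij},E_{ik},E_{jk}\}$, $i<j<k$.
\item There is a positive function $\s_H$ on the six pairs that restricts to a scaling of each of the four belts.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be the dual cell of $H$. If $D$ is a tetrahedron, take its vertices as the $\mathbf p_i$.

If $D$ is the octahedron with vertices $\mathbf o\pm\mathbf a$, $\mathbf o\pm\mathbf b$, $\mathbf o\pm\mathbf c$, take the four points $\frac12(\mathbf o\pm\mathbf a\pm\mathbf b\pm\mathbf c)$ with an even number of minus signs. Then the vertices of $D$ are the sums $\mathbf p_i+\mathbf p_j$, $i<j$.

If $D$ is a pyramid, translate it so that its base is $\{\mathbf 0,\mathbf u,\mathbf w,\mathbf u+\mathbf w\}$, and let $\mathbf x$ be its apex. Take the points $\mathbf 0$, $\mathbf u$, $\mathbf x$, $\mathbf x-\mathbf w$.

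In all three cases the edges and triangular faces of $D$ coincide, up to translation and central symmetry, with those of the tetrahedron $\mathbf p_1\mathbf p_2\mathbf p_3\mathbf p_4$. This proves (1) and (2).

For (3) we use \cite[Lemma 3.7]{GGM}. It states that the tiles containing an irreducible face $H$ carry affine functions $U_a$, indexed by the vertices $a$ of $D$, with the following property: if $ab$ is an edge of $D$, then $U_a-U_b$ vanishes exactly on the hyperplane of the common facet of the two tiles. Give the edge $ab$ the positive weight $|\nabla U_a-\nabla U_b|$. The gradient differences are normal to the facets and sum to zero around each two-dimensional face of $D$. Hence the weights on every triangle form a scaling of its belt.

It remains to make the weights of parallel edges equal. A tetrahedron has no parallel edges. For a pyramid, the four gradient differences around the base sum to zero and lie alternately on two different lines, so opposite edges of the base already have equal weights. For an octahedron, replace each weight by its sum with the weight of the opposite edge. Opposite triangles have the same belt, and a sum of two scalings of a belt is a scaling.
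\end{proof}

\section{Primitive ridges of a facet}

Let $K\subset\R^n$, $n\ge2$, be an $n$-dimensional polytope with outer unit facet normals $\mathbf u_1,\dots,\mathbf u_m$ and support numbers $h^0=(h^0_1,\dots,h^0_m)$. For $h$ close to $h^0$ put
$$K(h)=\{\mathbf x:\ \langle\mathbf u_i,\mathbf x\rangle\le h_i\text{ for all }i\},\qquad v(h)=\vol_nK(h).$$
We need the following form of Minkowski's second inequality with its case of equality.

\begin{thm}[{I.~Izmestiev \cite[Section 2.3 and Appendix]{Izm}}]\label{thm:izm}
The function $v$ is twice continuously differentiable near $h^0$, and $\partial v/\partial h_i$ is the $(n-1)$-volume of the $i$-th facet of $K(h)$. The Hessian matrix $M$ of $v$ at $h^0$ has the following properties.
\begin{enumerate}
\item If $i\ne j$ and the $i$-th and $j$-th facets of $K$ share no $(n-2)$-face, then $M_{ij}=0$.
\item $M$ has exactly one positive eigenvalue, counted with multiplicity.
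\item The kernel of $M$ consists of the vectors $(\langle\mathbf u_i,\mathbf p\rangle)_{i=1}^m$, $\mathbf p\in\R^n$.
\end{enumerate}
\end{thm}

We apply this with $K=F$, a facet of $P$, and $n=d-1$. We take the center of $F$ as the origin of $\aff F$. Let $G_1,\dots,G_m$ be the ridges of $P$ contained in $F$, and let $G_{i^*}$ be the ridge opposite to $G_i$. For $y\in\R^m$ define $y^*$ by $y^*_i=y_{i^*}$. We have $\mathbf u_{i^*}=-\mathbf u_i$, $(h^0)^*=h^0$ and $F(h^*)=-F(h)$. Therefore $v(h^*)=v(h)$, and
\begin{equation}\label{eq:sym}
My^*=(My)^*\qquad\text{for all }y\in\R^m.
\end{equation}

Let $\mathbf n$ be the outer unit normal of $P$ at $F$, and let $F_i$ be the other facet of $P$ containing $G_i$. The outer unit normal of $F_i$ is
$$\mathbf n_i=\cos\varphi_i\,\mathbf n+\sin\varphi_i\,\mathbf u_i,$$
where $\varphi_i\in(0,\pi)$ is the exterior dihedral angle of $P$ at $G_i$. Put
$$c=(\cot\varphi_1,\dots,\cot\varphi_m),\qquad \sigma=c+c^*.$$

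\begin{lem}\label{lem:support}
We have $\sigma_i>0$ if $G_i$ is primitive, and $\sigma_i=0$ otherwise.
\end{lem}

\begin{proof}
Project $P$ along $G_i$. The facets $F_i$, $F$, $F_{i^*}$ become three consecutive sides of a centrally symmetric polygon, and the exterior angles between them are $\varphi_i$ and $\varphi_{i^*}$. In a parallelogram these two angles sum to $\pi$. In a centrally symmetric hexagon three consecutive exterior angles sum to $\pi$, so two of them sum to less than $\pi$. The claim follows from the identity
\[
\sigma_i=\frac{\sin(\varphi_i+\varphi_{i^*})}{\sin\varphi_i\,\sin\varphi_{i^*}}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:brunn}
All coordinates of the vector $M\sigma$ are non-negative.
\end{lem}

\begin{proof}
By \eqref{eq:sym} we have $M\sigma=Mc+(Mc)^*$, so it is enough to prove that $(Mc)_i\ge0$ for every $i$.

Let $\varepsilon>0$ be small and let $\mathbf x\in\aff F$. The point $\mathbf x-\varepsilon\mathbf n$ satisfies the inequality of $P$ that defines the facet $F_j$ if and only if
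$$\langle\mathbf u_j,\mathbf x\rangle\le h^0_j+\varepsilon\cot\varphi_j,$$
and equality means that it lies in the hyperplane of $F_j$. Consider the section
$$S_\varepsilon=F_i\cap(\aff F-\varepsilon\mathbf n).$$
Its points satisfy all these inequalities, and the $i$-th one with equality. Thus $S_\varepsilon+\varepsilon\mathbf n$ is contained in the $i$-th facet of $F(h^0+\varepsilon c)$. (The inclusion can be strict, because other facets of $P$ may cut $S_\varepsilon$.) Hence
\begin{equation}\label{eq:upper}
\vol_{d-2}S_\varepsilon\le\frac{\partial v}{\partial h_i}(h^0+\varepsilon c).
\end{equation}

The facet $F_i$ is centrally symmetric. Let $G_i'$ be the image of $G_i$ under this symmetry. It has the same volume as $G_i$ and lies in a hyperplane $\aff F-\delta\mathbf n$ with $\delta>0$. For $\varepsilon<\delta$, convexity of $F_i$ gives
$$S_\varepsilon\supseteq\left(1-\frac\varepsilon\delta\right)G_i+\frac\varepsilon\delta\,G_i'.$$
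By the Brunn--Minkowski inequality in dimension $d-2$,
\begin{equation}\label{eq:lower}
\vol_{d-2}S_\varepsilon\ge\vol_{d-2}G_i=\frac{\partial v}{\partial h_i}(h^0).
\end{equation}
By \eqref{eq:upper} and \eqref{eq:lower}, the derivative of $\partial v/\partial h_i$ at $h^0$ in the direction $c$ is non-negative. This derivative is $(Mc)_i$.
\end{proof}

The remaining step is the usual way of deducing connectedness from a quadratic form with one positive square. It is familiar from the Hodge index theorem and from H.~van der Holst's lemma on Colin de Verdi\`ere matrices \cite{vdH}.

\begin{proof}[Proof of Theorem \ref{thm:conn}]
Opposite ridges have the same belt, so they are primitive or non-primitive together. If the theorem fails, the indices of the primitive ridges split into two non-empty sets $A$ and $B$, each invariant under $i\mapsto i^*$, such that no ridge with index in $A$ is adjacent to a ridge with index in $B$.

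Let $a$ and $b$ be the vectors that agree with $\sigma$ on $A$ and on $B$ respectively and vanish elsewhere. By Lemma \ref{lem:support} they are linearly independent and $a+b=\sigma$. Also $a^*=a$ and $b^*=b$.

Theorem \ref{thm:izm}(1) gives $a^TMb=0$. The vectors $a$ and $b$ have non-negative coordinates, so Lemma \ref{lem:brunn} gives
$$a^TMa=a^TM\sigma\ge0,\qquad b^TMb=b^TM\sigma\ge0.$$
Hence $y^TMy\ge0$ for all $y$ in the plane spanned by $a$ and $b$.

This plane contains a vector $y\ne0$ orthogonal to the eigenvector of the unique positive eigenvalue of $M$. On the orthogonal complement of that eigenvector $M$ is negative semidefinite, so $y^TMy\ge0$ forces $My=0$. By Theorem \ref{thm:izm}(3) we have $y_i=\langle\mathbf u_i,\mathbf p\rangle$ for some $\mathbf p$, and therefore $y^*=-y$. On the other hand $y^*=y$, because $y$ is a linear combination of $a$ and $b$. This contradicts $y\ne0$.
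\end{proof}

\begin{rem}
The proof does not need belts to have at most six facets. It applies to every centrally symmetric polytope with centrally symmetric facets, if ``primitive'' is taken to mean that the belt has at least six facets.
\end{rem}

A canonical scaling requires any two belts with a common pair to agree on that pair. By Theorem \ref{thm:conn}, it suffices to compare belts that meet in codimension $3$.

\begin{cor}\label{cor:belts}
Suppose that every $6$-belt $\beta$ of $P$ is given a scaling $\s_\beta$, and that for every irreducible $(d-3)$-face $H$ of $P$ the scalings of the four belts of $H$ agree on their common pairs. Then the Voronoi conjecture holds for $P$.
\end{cor}

\begin{proof}
Fix a facet $F$. To a primitive ridge $G\subset F$ with belt $\beta$ assign the number $\s_\beta(\pm F)$. Opposite ridges have the same belt, so they get the same number. Let $G$ and $G'$ be adjacent primitive ridges, and put $H=G\cap G'$. The dual cell of $H$ has two triangular faces with a common edge, so by Theorem \ref{thm:delone} the face $H$ is irreducible. By assumption $G$ and $G'$ get the same number.

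By Theorem \ref{thm:conn} all primitive ridges of $F$ get the same number, which we denote by $\s(\pm F)$. If $F$ has no primitive ridges, put $\s(\pm F)=1$. Every $6$-belt containing $F$ is the belt of a ridge of $F$. Hence $\s$ restricts to $\s_\beta$ on every $6$-belt $\beta$, and Lemma \ref{lem:crit} applies.
\end{proof}

\section{Voronoi's conjecture and sparse families of facets}

\begin{lem}\label{lem:extend}
Let $\I$ be a sparse family. Suppose that there is a positive function $\s$ on the pairs outside $\I$ such that
\begin{equation}\label{eq:rule}
\frac{\s(\pm F')}{\s(\pm F)}=\g(F,F')
\end{equation}
whenever $\pm F$ and $\pm F'$ are distinct pairs outside $\I$ in a common $6$-belt. Then the Voronoi conjecture holds for $P$.
\end{lem}

\begin{proof}
The three facet vectors of a $6$-belt, taken with suitable signs, sum to zero. Since $\I$ is sparse, every $6$-belt $\beta$ contains a pair outside $\I$. By \eqref{eq:rule} there is a unique scaling $\s_\beta$ of $\beta$ that coincides with $\s$ on all such pairs. We check the assumption of Corollary \ref{cor:belts}.

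Let $H$ be an irreducible $(d-3)$-face, and use the notation of Lemma \ref{lem:K4}. For each of the four belts $\beta$ of $H$ there is $\lambda_\beta>0$ such that $\s_\beta=\lambda_\beta\s_H$ on $\beta$. We must show that the four numbers $\lambda_\beta$ are equal.

Any two of these belts have exactly one common pair. If that pair is outside $\I$, then both scalings coincide with $\s$ on it, so the two belts have the same $\lambda$. Suppose that the four numbers are not all equal. Then the belts split into two non-empty groups such that the common pair of any two belts from different groups lies in $\I$. Up to renumbering there are two cases.

\smallskip
\noindent\textbf{Case 1.} One group consists of $\beta_{123}$ alone. Then $E_{12}$, $E_{23}$ and $E_{13}$ lie in $\I$, and
$$(\mathbf p_1-\mathbf p_2)+(\mathbf p_2-\mathbf p_3)+(\mathbf p_3-\mathbf p_1)=\mathbf 0.$$

\noindent\textbf{Case 2.} The groups are $\{\beta_{123},\beta_{124}\}$ and $\{\beta_{134},\beta_{234}\}$. Then $E_{13}$, $E_{23}$, $E_{24}$ and $E_{14}$ lie in $\I$, and
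$$(\mathbf p_1-\mathbf p_3)+(\mathbf p_3-\mathbf p_2)+(\mathbf p_2-\mathbf p_4)+(\mathbf p_4-\mathbf p_1)=\mathbf 0.$$

Both relations are forbidden by Definition \ref{def:sparse}. Hence the numbers $\lambda_\beta$ are equal, and Corollary \ref{cor:belts} applies.
\end{proof}

To obtain the function $\s$ we use the topological method of \cite{GGM} on a smaller surface.

\begin{defin}
For a family $\I=-\I$ of facets, let $P_\delta(\I)$ be the set obtained from $\partial P$ by removing all closed non-primitive ridges and all closed facets from $\I$. Let $P_\pi(\I)$ be its quotient by $\mathbf x\mapsto-\mathbf x$. If a $6$-belt with consecutive facets $F_1,F_2,F_3,-F_1,-F_2,-F_3$ contains no facet from $\I$, its \emph{half-belt cycle} is the loop in $P_\pi(\I)$ defined by a path from the center of $F_1$ to the center of $-F_1$ that passes through $F_2$ and $F_3$ and crosses three ridges of the belt at interior points.
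\end{defin}

\begin{thm}\label{thm:hom}
Let $\I$ be a sparse family of facets of a parallelohedron $P$. If $H_1(P_\pi(\I),\Q)$ is generated by half-belt cycles, then the Voronoi conjecture holds for $P$. In particular, it holds if $H_1(P_\delta(\I),\Q)=0$.
\end{thm}

\begin{rem}
For $\I=\varnothing$ this is \cite[Theorems 4.3 and 4.6]{GGM}. The surfaces are not required to be connected.
\end{rem}

\begin{proof}
The set $K=\partial P\setminus P_\delta(\I)$ is a union of closed faces. So the faces of the polar polytope that are dual to the proper faces of $P$ not contained in $K$ form a subcomplex $Y$ of its boundary. The barycentric subdivision of $Y$ is the full subcomplex of the barycentric subdivision of $\partial P$ spanned by the vertices outside $K$. Therefore $P_\delta(\I)$ deformation retracts onto a copy of $Y$, and the retraction commutes with the central symmetry. Thus $P_\pi(\I)$ is homotopy equivalent to the cell complex $\overline Y=Y/\{\pm1\}$.

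The vertices of $Y$ are the facets outside $\I$. Its edges are the primitive ridges $F\cap F'$ with $F,F'\notin\I$. Assign the number $\ln\g(F,F')$ to the edge oriented from $F$ to $F'$. This defines a real $1$-cochain $\omega$ on $Y$.

A two-dimensional cell of $Y$ corresponds to a $(d-3)$-face $H\not\subseteq K$. All ridges of $P$ containing $H$ are primitive, and there are at least three of them. So the dual cell of $H$ has at least three triangular faces, and $H$ is irreducible. On the boundary of the two-dimensional cell, $\omega$ is the coboundary of the function $\ln\s_H$ from Lemma \ref{lem:K4}. Hence $\omega$ is a cocycle.

The gain depends only on pairs, so $\omega$ descends to a cocycle on $\overline Y$. Its value on a half-belt cycle is
$$\ln\left|\frac{\alpha_2}{\alpha_1}\right|+\ln\left|\frac{\alpha_3}{\alpha_2}\right|+\ln\left|\frac{\alpha_1}{\alpha_3}\right|=0.$$
These cycles generate $H_1(\overline Y,\Q)$, so the cocycle is a coboundary. That is, there is a positive function $\s$ on the pairs outside $\I$ that satisfies \eqref{eq:rule} on every edge of $\overline Y$. Any two distinct pairs of a $6$-belt contain facets that meet in a primitive ridge. Hence $\s$ satisfies the assumption of Lemma \ref{lem:extend}, and the first assertion follows.

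A two-sheeted covering induces a surjection on rational homology. So $H_1(P_\delta(\I),\Q)=0$ implies $H_1(P_\pi(\I),\Q)=0$, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The union of the members of $\mathcal K$ is the set $K=\partial P\setminus P_\delta(\I)$. If $K$ is empty, then $P_\delta(\I)$ is a sphere of dimension at least $3$, and Theorem \ref{thm:hom} applies.

Otherwise, every non-empty intersection of members of $\mathcal K$ is a face of $P$, so it is convex and contains a vertex. By the nerve theorem $K$ is homotopy equivalent to the nerve of $\mathcal K$, and by assumption this nerve has dimension at most $d-4$. Alexander duality in the sphere $\partial P$ gives
$$H_1(P_\delta(\I),\Q)\cong\widetilde H^{d-3}(K,\Q)=0.$$
Again Theorem \ref{thm:hom} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:indep}]
The family $\I=\{\pm F_1,\dots,\pm F_k\}$ is sparse by linear independence. A non-primitive ridge lies in one facet from each of the two pairs of its belt, so it lies in a facet from $\I$. Thus $\mathcal K=\I$. Opposite facets are disjoint, so every vertex belongs to at most $k\le d-3$ members of $\mathcal K$, and Theorem \ref{thm:count} applies.
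\end{proof}

\section{Examples}\label{sec:ex}

The following family illustrates the combinatorics allowed by Corollary \ref{cor:indep}.

\begin{exam}
Let $n\ge3$, $k\ge1$ and $d=n+k$. Fix a linear map $\chi=(\chi_1,\dots,\chi_k)\colon\R^n\to\R^k$ and a positive definite quadratic form $Q$ on $\R^n$. Let $P$ be the Dirichlet--Voronoi cell of the lattice
$$\{(\mu,\ \mathbf z+\chi(\mu)):\ \mu\in\Z^n,\ \mathbf z\in\Z^k\}\subset\R^n\oplus\R^k$$
with respect to the form $Q(\mathbf x)+|\mathbf y|^2$.

The two facet vectors of a $4$-belt of a Dirichlet--Voronoi cell are orthogonal. For two lattice vectors with non-zero first components, orthogonality is a non-trivial affine condition on $Q$. Choose $Q$ outside the countably many hyperplanes that arise in this way. Then every $4$-belt has a facet vector of the form $(\mathbf 0,\mathbf z)$. Such a vector is also a facet vector for the sublattice $\Z^k$, so $\mathbf z=\pm\mathbf e_i$. Hence $P$ satisfies the assumption of Corollary \ref{cor:indep}, whatever $\chi$ is.

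Now let $Q$ be a large multiple of a form whose Dirichlet--Voronoi tiling has exactly $n+1$ tiles at every vertex, and let $R$ be the Dirichlet--Voronoi cell of $\Z^n$ for $Q$. The section of $\mathcal T$ by the plane $\mathbf y=(\frac12,\dots,\frac12)$ is a power diagram of $\Z^n$ whose weights are bounded independently of $Q$. Therefore the face $G$ of $P$ in this plane has the same facet normals and the same combinatorics as $R$.

The dual cell of $G$ is a $k$-cube. Consider the facet of $G$ corresponding to a facet vector $\mu$ of $R$, and let $l$ be the number of indices $i$ with $\chi_i(\mu)\notin\Z$. The dual cell of this facet is the product of a $(k-l)$-cube and a pyramid over an $l$-cube. Thus cubes, prisms and pyramids all occur as dual $3$-cells for suitable $k$ and $\chi$, and these tilings fall outside the theorems of Zhitomirskii and Ordine.

Finally, let $k=1$ and let $R$ be combinatorially the permutohedron. Its facet vectors are the sums over non-empty proper subsets of $\{\mathbf b_0,\dots,\mathbf b_n\}$, where $\mathbf b_1,\dots,\mathbf b_n$ is a basis of $\Z^n$ and $\mathbf b_0+\dots+\mathbf b_n=\mathbf 0$. Put $\chi(\mathbf b_0)=\frac12$, $\chi(\mathbf b_1)=-\frac12$, and $\chi(\mathbf b_i)=0$ for $i\ge2$. The non-primitive ridges of $P$ lie in $\pm G$ and correspond to the facets of $R$ with $\chi(\mu)=0$. These are the facets parallel to one edge of the permutohedron, and their union is homotopy equivalent to a sphere of dimension $n-2=d-3$. By Alexander duality $H_1(P_\delta,\Q)\cong\Q^2$, so the $\delta$-surface is not simply connected. For $\I=\{\pm G\}$, however, $P_\delta(\I)$ is a sphere with two disjoint balls removed.
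\end{exam}

The last example shows what separates our results from the general case.

\begin{exam}
Suppose that Corollary \ref{cor:indep} were true without the assumption of linear independence. Let $P$ be any parallelohedron, with $k$ pairs of facets. Let $R$ be a Dirichlet--Voronoi cell of dimension $k+3$ without $4$-belts, for instance a permutohedron. Every $4$-belt of $P\times R$ contains a facet $F\times R$, where $F$ is a facet of $P$, and there are only $k\le\dim(P\times R)-3$ such pairs. So $P\times R$ would have a canonical scaling, and its restriction to the facets $F\times R$ would be a canonical scaling of $P$. Thus Corollary \ref{cor:indep} without the independence assumption is equivalent to the Voronoi conjecture in all dimensions.
\end{exam}

\begin{thebibliography}{99}

\bibitem{Del} B.~N.~Delone, \emph{Sur la partition r\'eguli\`ere de l'espace \`a 4 dimensions}, Izv. Akad. Nauk SSSR Otdel. Fiz.-Mat. Nauk (1929), 79--110, 147--164.

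\bibitem{DGM} M.~Dutour Sikiri\'c, A.~Garber, A.~Magazinov, \emph{On the Voronoi conjecture for combinatorially Voronoi parallelohedra in dimension five}, SIAM J. Discrete Math. \textbf{34} (2020); arXiv:1812.02964.

\bibitem{Erd} R.~Erdahl, \emph{Zonotopes, dicings, and Voronoi's conjecture on parallelohedra}, European J. Combin. \textbf{20} (1999), 527--549.

\bibitem{Gar} A.~Garber, \emph{Voronoi conjecture for five-dimensional parallelohedra}, Invent. Math. (2025), 587--631; arXiv:1906.05193.

\bibitem{GGM} A.~Garber, A.~Gavrilyuk, A.~Magazinov, \emph{The Voronoi conjecture for parallelohedra with simply connected $\delta$-surface}, Discrete Comput. Geom. \textbf{53} (2015), 245--260; arXiv:1212.1019.

\bibitem{vdH} H.~van der Holst, \emph{A short proof of the planarity characterization of Colin de Verdi\`ere}, J. Combin. Theory Ser. B \textbf{65} (1995), 269--272.

\bibitem{Izm} I.~Izmestiev, \emph{The Colin de Verdi\`ere number and graphs of polytopes}, Israel J. Math. \textbf{178} (2010), 427--444; arXiv:0704.0349.

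\bibitem{Mag} A.~Magazinov, \emph{Voronoi's conjecture for extensions of Voronoi parallelohedra}, arXiv:1308.6225.

\bibitem{Mag2} A.~Magazinov, \emph{On Delaunay's classification theorem on faces of parallelohedra of codimension three}, arXiv:1509.08279.

\bibitem{McM} P.~McMullen, \emph{Convex bodies which tile space by translation}, Mathematika \textbf{27} (1980), 113--121.

\bibitem{Min} H.~Minkowski, \emph{Allgemeine Lehrs\"atze \"uber die convexen Polyeder}, Nachr. Ges. Wiss. G\"ottingen (1897), 198--219.

\bibitem{Ord} A.~Ordine, \emph{Proof of the Voronoi conjecture for 3-irreducible parallelotopes}, arXiv:1702.00510.

\bibitem{Ven} B.~A.~Venkov, \emph{On a class of Euclidean polyhedra} (in Russian), Vestnik Leningrad. Univ. Ser. Mat. Fiz. Him. \textbf{9} (1954), 11--31.

\bibitem{Vor} G.~Voronoi, \emph{Nouvelles applications des param\`etres continus \`a la th\'eorie des formes quadratiques. Deuxi\`eme m\'emoire}, J. Reine Angew. Math. \textbf{134} (1908), 198--287; \textbf{136} (1909), 67--181.

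\bibitem{Zhi} O.~K.~Zhitomirskii, \emph{Versch\"arfung eines Satzes von Woronoi}, Zh. Leningrad. Fiz.-Mat. Obshch. \textbf{2} (1929), 131--151.

\end{thebibliography}

\end{document}
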